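\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\pro}{\mathcal{P}}
\newcommand{\evac}{\mathcal{E}}
\newcommand{\swap}{\mathsf{swap}}

\title[A short proof of the frame theorem]{A short proof of the frame theorem\\ for promotion of increasing tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pechenik proved that the $q$th power of $K$-promotion fixes the boundary entries of a rectangular increasing tableau with entries at most $q$. We prove this directly from the definition of $K$-promotion, without evacuation, growth diagrams, rectification or reading words. The proof rests on one lemma, which carries a rectangular pattern of entries through a promotion by taking minima. Pechenik's homomesy theorem then follows from a two-line count.
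\end{abstract}

\maketitle

\section{Introduction}

An \emph{increasing tableau} of shape $m\times n$ is an array of positive integers, with $m$ rows and $n$ columns, that strictly increases along rows and down columns. Let $\Inc^q(m\times n)$ be the set of those with entries at most $q$, and let $\pro$ be $K$-promotion on this set (defined in Section~\ref{sec:def}). Boxes are indexed as in a matrix. The \emph{frame} is the set of boxes in the first or last row or in the first or last column. The box opposite to $b=(r,c)$ is $b^*=(m+1-r,\,n+1-c)$.

In general $\pro^q(T)\neq T$. However, Pechenik proved the following two theorems.

\begin{theorem}[Frame theorem \cite{P17}]\label{thm:frame}
For every $T\in\Inc^q(m\times n)$, the tableaux $T$ and $\pro^q(T)$ agree on the frame.
\end{theorem}

\begin{theorem}[Homomesy \cite{P17}]\label{thm:hom}
Let $S$ be a subset of the frame that is closed under $b\mapsto b^*$. On every $\pro$-orbit in $\Inc^q(m\times n)$, the average of $\sum_{b\in S}T(b)$ is $(q+1)|S|/2$.
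\end{theorem}

The two-row cases were obtained earlier, in \cite{P14} and \cite{BPS} respectively. Theorem~\ref{thm:frame} is the key input to Patrias and Pechenik's proof of the Cameron--Fon-Der-Flaass conjecture \cite{PP}, and it has an analogue for minuscule posets \cite{P22}.

\subsection*{The known proof}
The simplest earlier proof that I know is the original one in \cite{P17}. It imports two pieces of theory.
\begin{enumerate}
\item[(i)] The theorem of Thomas and Yong \cite[Theorem~6.1]{TY} that the first row of any $K$-rectification of a skew increasing tableau is as long as the longest strictly increasing subsequence of its reading word, together with the analogue for columns (see also \cite{BS}).
\item[(ii)] $K$-evacuation $\evac$, its dual $\evac^*$, and identities such as $\evac^2=\mathrm{id}$ and $\evac^*\circ\evac=\pro^q$, which are proved with $K$-theoretic growth diagrams \cite[Theorem~4.1]{TY}, \cite[Lemma~3.1]{P14}.
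\end{enumerate}
Ingredient (i) controls the first row and column. Ingredient (ii) transfers this control to the last row and column and links it to $\pro^q$. For Theorem~\ref{thm:hom}, \cite{P17} adds a lattice path argument in the growth diagram, modelled on \cite{BPS}.

\subsection*{What is new}
The contribution of this note is a proof that needs neither (i) nor (ii) and quotes no other result. Its one substantial step, Lemma~\ref{lem:pattern}, treats the first column and the last row by the same short construction. Because the last row is reached directly, nothing has to take the place of (ii). The lemma yields the following statement, from which both theorems are immediate.

\begin{proposition}[Reciprocity]\label{prop:rec}
Let $T\in\Inc^q(m\times n)$, let $b$ be a box of the frame, and let $0\le d\le q$. Then
\[
T(b^*)>d \quad\Longleftrightarrow\quad \pro^d(T)(b)\le q-d .
\]
\end{proposition}

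As a statement, Proposition~\ref{prop:rec} is equivalent to the description of the frame of $\evac(T)$ in \cite{P17}. Its name is borrowed from the analogous identity for birational rowmotion \cite{GR}. The idea of carrying a monotone sequence of entries through a $K$-theoretic slide is due to Thomas and Yong, and the case $c=1$ of Lemma~\ref{lem:pattern} is in substance one of the two inequalities in the column version of (i). The case $r=m$ is in the spirit of Greene's theorem \cite{G} for standard tableaux. To my knowledge, that case is new for increasing tableaux, as is the construction that proves both cases together.

\section{$K$-promotion}\label{sec:def}

We use the definition in \cite{P14,P17}. Given a filling of the rectangle by numbers and bullets $\bullet$, consider the boxes that contain $x$ or $\bullet$. The involution $\swap_x$ interchanges $x$ and $\bullet$ on each edge-connected component of this set that has more than one box.

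Let $T\in\Inc^q(m\times n)$. Replace the entry $1$, if present, by $\bullet$. Apply $\swap_2,\dots,\swap_q$ in this order, and replace each $\bullet$ by $q+1$. Call the result $T'$. Then $\pro(T)$ is $T'$ with every entry decreased by $1$.

Just before $\swap_x$, the filling is strictly increasing if $\bullet$ is read as $x-\frac12$. Just after it, the same holds with $\bullet$ read as $x+\frac12$. This follows by induction on $x$: the swap reverses each adjacent pair $\bullet,x$ and affects no other comparison between neighbours. In particular $\pro(T)\in\Inc^q(m\times n)$. We need two more consequences of the definition.

\medskip
\noindent\textbf{(A) How an entry leaves its row.}
\emph{Suppose that $x=T(i,j)>1$ does not occur in row $i$ of $T'$. Then $i>1$, $T'(i-1,j)=x$, and $T'(i,k)<x$ for all $k<j$.}

\smallskip
Indeed, a box holding a number $w$ can be changed only by $\swap_w$. So $\swap_x$ changes the box $(i,j)$, and just before that swap there is a bullet directly above it or directly to its left. Any such bullet becomes $x$ and stays $x$, so it is above and not to the left. The box to the left, if there is one, therefore holds a number less than $x$, which never changes again.

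\medskip
\noindent\textbf{(B) Rotation reverses promotion.}
\emph{Define $T^*\in\Inc^q(m\times n)$ by $T^*(b)=q+1-T(b^*)$. Then $\pro(\pro(T)^*)=T^*$. In particular, $\pro$ is a bijection.}

\smallskip
To see this standard fact, list the fillings before and after each swap in the computation of $\pro(T)$. Rotate each one by $180^\circ$, replace each number $x$ by $q+2-x$, and read the list backwards. The new list begins with $\pro(T)^*$, with $\bullet$ in place of $1$. Since swaps are involutions, it proceeds by $\swap_2,\dots,\swap_q$. Its last filling becomes $T^*$ when we replace $\bullet$ by $q+1$ and subtract $1$.

\section{The pattern lemma}

Choose $r$ rows of an increasing tableau $T$, choose $c$ entries from each of them, and push the chosen entries together into an $r\times c$ array $Y$. If $Y$ is an increasing tableau, we call it an \emph{$r\times c$ pattern} of $T$. The entries chosen in different rows need not come from the same columns.

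\begin{lemma}\label{lem:pattern}
Let $T\in\Inc^q(m\times n)$, and suppose that $c=1$ or $r=m$. If $T$ has an $r\times c$ pattern with entries in an interval $[u,v]$, where $u>1$, then so does $T'$.
\end{lemma}

\begin{proof}
Let $Y$ be the pattern, taken from rows $i_1<\dots<i_r$ of $T$. We build a pattern $Y'$ of $T'$ from the top down, taking its row $s$ from a row $i'_s\le i_s$ of $T'$. It will have the same first row as $Y$ and satisfy $Y'\le Y$ entrywise, so its entries will lie in $[u,v]$. Note that if $r=m$, then necessarily $i'_s=i_s=s$.

We can keep the first row of $Y$, by (A). If $c=1$, its one entry stays in its row or moves up. If $r=m$, its entries lie in the top row and stay there.

Now let $s>1$, and suppose that row $s-1$ of $Y'$ has been taken from row $h=i'_{s-1}<i_s$ of $T'$. For $1\le t\le c$, put
\[
x=Y(s,t),\qquad y=Y'(s-1,t),
\]
let $z$ be the entry of $T'$ directly below the $y$ in row $h$, and define
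\[
Y'(s,t)=\min(x,z).
\]
We have $z>y$ and $x>Y(s-1,t)\ge y$, and both $x$ and $z$ strictly increase with $t$. So $Y'$ remains an increasing tableau, and $Y'\le Y$.

We claim that $\min(x,z)$ occurs in one of the rows $h+1,\dots,i_s$ of $T'$. Certainly $z$ does. Suppose that $x$ does not. Then by (A) we have $i_s=h+1$, and $x$ has moved straight up into row $h$. There it lies to the right of the smaller entry $y$, so the last part of (A) gives $z<x$. This proves the claim.

If $c=1$, the new row of $Y'$ has only one entry. If $r=m$, the range $h+1,\dots,i_s$ has only one row. In either case the whole new row lies in a single row $i'_s$ of $T'$ with $h<i'_s\le i_s$, as required.
\end{proof}

\begin{example}
Here $q=10$, and the $3\times2$ patterns $Y$ and $Y'$ are underlined:
\[
T=\begin{pmatrix}
1&\underline{2}&4&\underline{6}\\
3&\underline{4}&\underline{7}&9\\
5&\underline{8}&\underline{9}&10
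\end{pmatrix},
\qquad
T'=\begin{pmatrix}
\underline{2}&4&\underline{6}&9\\
\underline{3}&\underline{7}&9&10\\
\underline{5}&\underline{8}&10&11
\end{pmatrix}.
\]
The second row of $Y'$ is $\min(4,3),\ \min(7,9)$, and the third is $\min(8,5),\ \min(9,8)$.
\end{example}

\section{Proofs of the theorems}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Transposition commutes with $\pro$, so we may assume that $b=(r,c)$ lies in the first column or the last row. That is, $c=1$ or $r=m$.

Suppose that $T(b^*)>d$. The $r\times c$ block in the bottom right corner of $T$ has top left box $b^*$, so it is a pattern with entries in $[d+1,q]$. Apply Lemma~\ref{lem:pattern} $d$ times, subtracting $1$ from all entries each time. We find that $\pro^d(T)$ has an $r\times c$ pattern with entries in $[1,q-d]$. The bottom right entry of an $r\times c$ pattern comes from a box weakly below row $r$ and weakly to the right of column $c$. Hence $\pro^d(T)(b)\le q-d$.

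Conversely, let $U=\pro^d(T)$ and suppose that $U(b)\le q-d$. Then $U^*(b^*)>d$, and the implication just proved gives $\pro^d(U^*)(b)\le q-d$. Iterating (B) gives $\pro^d(U^*)=T^*$. So $T^*(b)\le q-d$, which means that $T(b^*)>d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Let $b$ be in the frame, so that $b^*$ is too, and let $0\le d\le q$. Apply Proposition~\ref{prop:rec} first to $(T,\,b^*,\,d)$ and then, with both sides negated, to $(\pro^d(T),\,b,\,q-d)$:
\[
T(b)>d
\quad\Longleftrightarrow\quad \pro^d(T)(b^*)\le q-d
\quad\Longleftrightarrow\quad \pro^q(T)(b)>d .
\]
Since this holds for every such $d$, we have $T(b)=\pro^q(T)(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $\mathcal O$ be an orbit and let $b$ be in the frame. Each $\pro^d$ permutes $\mathcal O$, so Proposition~\ref{prop:rec} gives
\begin{align*}
\sum_{T\in\mathcal O}T(b^*)
&=\sum_{d=0}^{q}\#\{T\in\mathcal O: T(b^*)>d\}\\
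&=\sum_{d=0}^{q}\#\{U\in\mathcal O: U(b)\le q-d\}
=\sum_{U\in\mathcal O}\bigl(q+1-U(b)\bigr).
\end{align*}
Thus $T(b)+T(b^*)$ has average $q+1$ on $\mathcal O$. Sum over $b\in S$ and divide by $2$.
\end{proof}

\begin{remark}
The frame enters the argument only through the hypothesis ``$c=1$ or $r=m$'' of Lemma~\ref{lem:pattern}. That hypothesis cannot be dropped. Otherwise the same argument would give $\pro^q(T)=T$ for every $T$, whereas \cite{P17} exhibits an orbit of size $1222$ in $\Inc^{26}(4\times10)$.
\end{remark}

\end{document}
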